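\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bU{\mathbf{U}}
\def\fu{\mathfrak{u}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\sL{\mathsf{L}}
\def\ii{\mathrm{i}}
\def\eps{\epsilon}
\def\ka{\kappa}
\def\de{\delta}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MK}{\operatorname{dist_{MK,1}}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Mean-Field Estimates for the Lohe Model]{Sharp Long-Time Estimates in the Mean-Field Limit of the Lohe Matrix Model}
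\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golse and Ha proved that the one-oscillator marginal of the Lohe matrix model on $\bU(d)$ is within $O(e^{Ct}/N)$ of the kinetic solution in squared Wasserstein distance. We find the optimal exponent in this estimate, and we remove the exponential factor for generic data. For identical Hamiltonians and an arbitrary initial density, chaos propagates uniformly in time if and only if the kinetic solution synchronizes, which happens for an open dense set of densities. For such densities the squared error is $O(1/N)$ for all times if the density is Lipschitz continuous, and this can fail for H\"older densities. For nonidentical, strongly coupled oscillators with smooth data, the squared error has the exact order $\min(1,t^2/N)$ when $t\gg\log N$. The initial states may be spread over the whole group.
\end{abstract}

\maketitle

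\section{Introduction}\label{sec:1}

Kinetic equations are used to describe large populations of coupled oscillators over the long times needed for synchronization. The classical mean-field estimates \cite{Do,Sz} justify this only up to times of order $\log N$, where $N$ is the size of the population. We study what happens afterwards in Lohe's nonabelian version \cite{Lo-1} of the Kuramoto model \cite{Ku}.

The $j$-th Lohe oscillator has a state $U_j$ in the unitary group $\bU(d)$ and a Hamiltonian $H_j=H_j^*$. With $A_j=-\ii H_j$ and a coupling strength $\ka>0$, the equations of motion are
\begin{equation}\label{Lohe}
\dot U_j=A_jU_j+\ka\Pi_{U_j}M_N,\qquad M_N=\frac1N\sum_{k=1}^NU_k,\qquad \Pi_UM:=\tfrac12(M-UM^*U).
\end{equation}
The corresponding kinetic equation is
\begin{equation}\label{KLohe}
\partial_tf+\Div_U\big(f\,(AU+\ka\Pi_UM)\big)=0,\qquad M(t)=\int Uf(t,dUdA).
\end{equation}
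Suppose that the pairs $(U_j(0),A_j)$ are independent with law $f^0=f(0)$, and let $F_{N:n}(t)$ be the law of the first $n$ pairs at time $t$. The main theorem of Golse and Ha \cite[Theorem 3.1]{GH} states that
\begin{equation}\label{GHbound}
\MKd(f(t),F_{N:1}(t))^2\le\frac{8d}{5N}(e^{10t}-1);
\end{equation}
the numerical constants are computed there with $\ka/2=1$. They also prove synchronization results for \eqref{KLohe} when the initial states lie in a set of diameter less than $\sqrt2$. A finite-time estimate of the same kind holds for the Schr\"odinger--Lohe model \cite{GH2}.

Uniform-in-time stability for matrix models has been obtained by controlling the diameter of the configuration; see \cite{KS}, and also \cite{HK}. This excludes densities of full support. Such densities are much better understood on circles and spheres. There, identical oscillators synchronize as soon as the initial mean is nonzero \cite{BCM,FL}, and Morales and Poyato \cite{MP} proved relaxation for strongly coupled nonidentical oscillators on the circle. The work closest to ours is by Chen, Lin and Parmaksiz \cite{CLP}. For identical oscillators on a sphere, they prove uniform-in-time stability of synchronizing solutions. For $L^p$ densities, they bound the squared Wasserstein error of the empirical measure by $O(N^{-a})$ for all times, with an explicit $a<1/2$. On $\bU(d)$, a nonzero mean no longer implies synchronization.

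We address two questions.
\begin{quote}
\begin{itemize}
\item For which initial data is the mean-field limit uniform in time?
\item What is the true size of the error in \eqref{GHbound} as a function of both $N$ and $t$?
\end{itemize}
\end{quote}

\subsection*{Notation.}

We write $\fu(d)$ for the skew-Hermitian matrices and $\mu$ for the normalized Haar measure on $\bU(d)$. The operator norm is $\|\cdot\|$ and the Frobenius norm is $|\cdot|$. For the inner product $\la X,Y\ra=\RE\Tr(X^*Y)$, the map $\Pi_U$ is the orthogonal projection onto $T_U\bU(d)$. The Monge--Kantorovich (Wasserstein) distances $\MK$ and $\MKd$ are built on the Frobenius norm, and $\#$ denotes the push-forward of measures. For $0\le\beta\le1$, $C^{0,\beta}$ is the H\"older space on $\bU(d)$; by convention, $C^{0,0}$ consists of the bounded Borel functions. The variance of a solution of \eqref{KLohe} is
\[
\cV(t):=\int|U-M(t)|^2f(t,dUdA)=d-|M(t)|^2.
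\]
Constants $c,C>0$ never depend on $t$ or $N$. The letter $\sL$ stands for a quantity $C(\log N)^C$. All three may change from line to line.

\subsection*{Main results and outline of the paper.}

Our first result has the same hypotheses as \eqref{GHbound}. Theorem \ref{T-All} states that
\[
\MKd(f(t),F_{N:1}(t))^2\le\frac dN(e^{\ka t}-1)^2,
\]
and that neither the exponent $2\ka$ nor the order $d/N$ can be improved.

Section \ref{sec:4} answers the first question for identical Hamiltonians and absolutely continuous data (Theorem \ref{T-Dich}). If $\cV(t)<1$ at some time, then $\cV(t)\to0$ and all marginals converge uniformly in time. Otherwise the error on the second marginal is asymptotically at least $1$ as $t\to\infty$, for every $N\ge2$. The first case is open and dense.

Our main result is Theorem \ref{T-Rate}. Let the Hamiltonians range over a set of diameter $\alpha\ge0$, and let the initial density be of class $C^{0,\beta}$ in $U$. If $\cV(t_0)<1$ at some time $t_0$, and $\alpha/\ka\le10^{-4}d^{-1}(1-\cV(t_0))^3$, then
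\begin{equation}\label{Main}
\MKd(f(t),F_{N:1}(t))^2\le C\Big(\frac1{N^{(1+\beta)/2}}+\frac{\alpha^2t^2}N\Big)\qquad\text{for all }t\ge0,\ N\ge1.
\end{equation}
Section \ref{sec:6} shows that this is optimal. For smooth data the error has the exact order $\min(1,(1+\alpha^2t^2)/N)$ when $t\ge C\log N$. Thus, for nonidentical oscillators, the kinetic equation is valid precisely for $t=o(\sqrt N)$. For each $\beta<1$, the exponent $(1+\beta)/2$ cannot be increased, even when $d=1$.

The proof of \eqref{Main} uses the fact that the Lohe flow acts by linear fractional maps. This structure was found in \cite{WS,MMS} for $d=1$ and in \cite{Lo-2} for matrices; we collect what we need in Section \ref{sec:2}. We split the flow into a bounded factor and a strongly focusing factor. The latter has Lipschitz constant of order $e^{\ka t}$, but its derivative is bounded in $L^1(\mu)$. This allows us to average out the leading fluctuation of the bounded factor, uniformly in time. Cancellations of leading fluctuations are familiar from weak error estimates, as is the device of resampling one particle; see \cite{Du,DT}. The time scale $\sqrt N$ was found for the noisy Kuramoto model with disorder in \cite{LP}.

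\section{The Lohe Flow and its Basic Properties}\label{sec:2}

\subsection{Characteristics and normalization}\label{sec:2.1}

For $f^0$ with finite first moment, \eqref{KLohe} has a unique $\MK$-continuous weak solution, and this solution is transported by its characteristic flow \cite[Proposition 3.1 and Appendix A]{GH}. Write $U_j^0=U_j(0)$ and define
\[
\dot{\bar U}_j=A_j\bar U_j+\ka\Pi_{\bar U_j}M,\qquad\bar U_j(0)=U_j^0.
\]
The pairs $(\bar U_j(t),A_j)$ are independent with law $f(t)$. The empirical measure of \eqref{Lohe} is also a solution of \eqref{KLohe}; we call its initial value $f_N^0$.

Except in Section \ref{sec:3}, $A$ ranges over a compact set $\Sigma$ of diameter $\alpha$, and all proofs use the following normalization. We rescale $t$ and $A$ so that $\ka=1$; the diameter of $\Sigma$ becomes $\eps:=\alpha/\ka$. We then fix $A_0\in\Sigma$ and replace $U$ by $e^{-tA_0}U$. The characteristic equation becomes
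\[
\dot U=A_tU+\Pi_UM,\qquad A_t:=e^{-tA_0}(A-A_0)e^{tA_0},\qquad|A_t|\le\eps.
\]
These operations change distances at most by a constant factor, and not at all if $\alpha=0$. Since $\dot U$ is tangent to $\bU(d)$,
\begin{equation}\label{Energy}
-\dot\cV=2\int\la\Pi_UM,A_tU+\Pi_UM\ra f\ge2\cD^2-2\eps\cD,\qquad\cD^2:=\int|\Pi_UM|^2f.
\end{equation}

\subsection{Linear fractional maps}

Let $G=\bU(d,d)$ be the connected group of block matrices $g=(g_{ij})_{i,j=1,2}$ preserving the Hermitian form $\operatorname{diag}(I,-I)$. It acts on $\bU(d)$ by
\[
g\cdot V=XY^{-1},\qquad X=g_{11}V+g_{12},\quad Y=g_{21}V+g_{22}.
\]
Indeed $X^*X=Y^*Y$, and since $\|g^{-1}\|=\|g\|$ this gives $\|Y^{-1}\|\le\|g\|$. Along a path $V(s)$, invariance of the form gives $X^*\dot X-Y^*\dot Y=V^*\dot V$. Hence $W=g\cdot V$ satisfies
\begin{equation}\label{Cone}
W^*\dot W=(Y^{-1})^*(V^*\dot V)Y^{-1}.
\end{equation}
Writing $Dg$ for the differential of the action, we obtain
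\begin{equation}\label{Crude}
\|Dg\|\le\|g\|^2,\qquad|g\cdot V-\tilde g\cdot V|\le C\|g\|\,|g-\tilde g|.
\end{equation}
On average, $Dg$ is bounded independently of $g$.

\begin{Lem}\label{L-Osc}
For all $g\in G$ and $\de>0$,
\[
\int\sup_{H=H^*,\ \|H\|\le\de}|g\cdot(Ve^{\ii H})-g\cdot V|\,\mu(dV)\le2d\de,\qquad\int\|Dg\|\,d\mu\le2d.
\]
\end{Lem}

\begin{proof}
Fix $V$. Set $W(H)=g\cdot(Ve^{\ii H})$, and let $\vartheta(H)$ be a continuous argument of $\det W(H)$ on the space of Hermitian matrices. Let $H_1\le H_2$ commute. Along the segment from $H_1$ to $H_2$, \eqref{Cone} shows that $-\ii W^*\dot W\ge0$, so that $|\dot W|\le\Tr(-\ii W^*\dot W)=\dot\vartheta$. Thus $|W(H_2)-W(H_1)|\le\vartheta(H_2)-\vartheta(H_1)$.

If $\|H\|\le\de$, join $H$ to $0$ once through $\de I$ and once through $-\de I$, and average the two bounds. This gives
\[
|W(H)-W(0)|\le\vartheta(\de I)-\vartheta(-\de I)=\int_{-\de}^\de\omega(e^{\ii s}V)\,ds,
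\]
where $\omega(V)=\frac d{ds}\arg\det(g\cdot e^{\ii s}V)|_{s=0}$. Since $G$ is connected, the loop $s\mapsto\det(g\cdot e^{\ii s}V)$ has winding number $d$. By invariance of $\mu$, $\int\omega\,d\mu=d$. This proves the first inequality. The second follows from Fatou's lemma as $\de\to0$.
\end{proof}

\begin{Lem}\label{L-Smooth}
Let $\varrho\in C^{0,\beta}$, $k\in G$ and $Z\in\bU(d)$, and let $\phi\in C^1(\bU(d))$ be $1$-Lipschitz. For $\xi$ in the unit ball of the Lie algebra of $G$, set
\[
\Psi(\xi)=\int\phi(ke^\xi\cdot V)\varrho(V)\mu(dV),\qquad\sigma=\int|k\cdot V-Z|\mu(dV).
\]
Then, with $C$ depending only on $d$,
\[
|D\Psi(\xi)-D\Psi(\tilde\xi)|\le C\|\varrho\|_{C^{0,\beta}}|\xi-\tilde\xi|^\beta,\qquad|D\Psi(0)|\le C\|\varrho\|_{C^{0,\beta}}\sigma^\beta.
\]
\end{Lem}

\begin{proof}
Assume $\|\varrho\|_{C^{0,\beta}}=1$ and put $\psi(V)=\phi(k\cdot V)-\phi(Z)$. Then $\|\psi\|_{L^1}\le\sigma$, and $\|\nabla\psi\|_{L^1}\le2d$ by Lemma \ref{L-Osc}. After the change of variables $V\mapsto e^\xi\cdot V$, a partial derivative of $\Psi$ takes the form $\int\la\nabla\psi,Y_\xi\ra d\mu$. Here $Y_\xi(V)$ is $\varrho(e^{-\xi}\cdot V)$ times a vector field which is smooth in $(\xi,V)$ and independent of $k$. So $\|Y_\xi-Y_{\tilde\xi}\|_\infty\le C|\xi-\tilde\xi|^\beta$, which gives the first bound.

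Mollifying at scale $\sigma$, write $Y_0=Y^1+Y^2$ with $\|Y^1\|_\infty\le C\sigma^\beta$ and $\|\Div Y^2\|_\infty\le C\sigma^{\beta-1}$. An integration by parts in the term containing $Y^2$ gives the second bound.
\end{proof}

\subsection{A moving frame}\label{sec:2.3}

A \emph{frame} for a solution of \eqref{KLohe} is a unitary solution of $\dot R=\Pi_RM$. Its value can be prescribed at any one time. The relative state $V=UR^*$ solves
\begin{equation}\label{Frame}
\dot V=A_tV+\Pi_Vp-V\Lambda,\qquad\Lambda:=\tfrac12(p-p^*),
\end{equation}
with $p=P:=MR^*$, and $\dot R=\Lambda R$. Multiplying $U$ and $R$ on the right by a constant unitary matrix does not change $V$, so we may arrange that $R(0)=I$.

We also consider \eqref{Frame} for an arbitrary continuous path $p$, and denote its flow from time $0$ by $\Phi_t^p(\cdot,A)$. Direct differentiation shows that $\Phi_t^p(U,A)=g_t\cdot U$, where $g_t=g_t^p(A)\in G$ solves
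\begin{equation}\label{Lift}
\dot g=\begin{pmatrix}A_t&p/2\\p^*/2&\Lambda\end{pmatrix}g,\qquad g_0=I.
\end{equation}
Assume that $\|p(t)\|\le1$ for all $t$. Then $\|g_tg_s^{-1}\|\le e^{|t-s|/2}$. By \eqref{Crude} and Duhamel's formula, two such paths satisfy
\begin{equation}\label{Duhamel}
|\Phi_t^p-\Phi_t^{\tilde p}|\le C\int_0^te^{t-s}|p(s)-\tilde p(s)|\,ds.
\end{equation}

Let $V,\tilde V$ solve \eqref{Frame} with parameters $A,\tilde A$. Their difference $Y$ obeys
\[
\dot Y=(A_t-\tilde A_t)\tilde V+A_tY-Y\Lambda-\tfrac12(Yp^*\tilde V+\tilde Vp^*Y+Yp^*Y).
\]
Consequently, whenever $S:=\frac12(p+p^*)\ge\lambda I$,
\begin{equation}\label{Pair}
\frac d{dt}|V-\tilde V|\le|A-\tilde A|-\Big(\lambda-|\tilde V-I|-\tfrac12|V-\tilde V|\Big)|V-\tilde V|.
\end{equation}
Note that $\tilde V\equiv I$ is a solution for $\tilde A=A_0$.

Finally, we integrate \eqref{Frame} by the classical reduction of a Riccati equation. The Cayley map $\cC(x)=(I+\ii x)(I-\ii x)^{-1}$ is $2$-Lipschitz on Hermitian matrices. If $V=\cC(x)$, then $2\ii\dot x=(I-\ii x)\dot V(I-\ii x)$, and \eqref{Frame} becomes
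\begin{equation}\label{Riccati}
\dot x=\frac{A_t}{2\ii}+bx+xb^*+xqx,\qquad b=\frac{A_t-p^*}2,\quad q=\frac{A_t-2\Lambda}{2\ii}.
\end{equation}
Fix a time $T$, and let $Z_t=Z^p_t(A)$ be the solution of \eqref{Frame} with $Z_T=I$. Suppose that $|Z_t-I|\le1$ for $t\ge T$. Then $Z_t=\cC(z_t)$ with $|z_t|\le|Z_t-I|$. Define
\begin{equation}\label{aw}
B=b+zq,\qquad\dot a=Ba,\quad a_T=I,\qquad\dot w=a^*qa,\quad w_T=0.
\end{equation}
The matrix $y=x_T(I-wx_T)^{-1}$ satisfies $\dot y=y\dot wy$. Therefore the solution of \eqref{Riccati} with small initial value $x_T$ is
\begin{equation}\label{Solution}
x_t=z_t+a_tx_T(I-w_tx_T)^{-1}a_t^*.
\end{equation}
Introduce the following elements of $G$, where $Q=\left(\begin{smallmatrix}\ii I&I\\-\ii I&I\end{smallmatrix}\right)$:
\[
k(z,a)=Q\begin{pmatrix}a&z(a^*)^{-1}\\0&(a^*)^{-1}\end{pmatrix}Q^{-1},\qquad n(w)=Q\begin{pmatrix}I&0\\-w&I\end{pmatrix}Q^{-1}.
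\]
In the Cayley chart they act by $x\mapsto z+axa^*$ and $x\mapsto x(I-wx)^{-1}$. By analyticity, \eqref{Solution} gives, on all of $\bU(d)$,
\begin{equation}\label{Factor}
\Phi_t^p(U,A)=k_th_t\cdot U,\qquad k_t:=k(z_t,a_t),\quad h_t:=n(w_t)g_T.
\end{equation}
For $t\le T$ we put $z_t=0$, $a_t=Z_t=I$ and $h_t=g_t$, so that $\Phi_t^p(U,A)=k_th_t\cdot U$ for all $t\ge0$.

\section{The Mean-Field Limit: Arbitrary Initial Data}\label{sec:3}

The next inequality is a matrix counterpart of the one-sided Lipschitz bound used on spheres in \cite{CLP}.

\begin{Lem}\label{L-OneSided}
Any pair $(U,V)$ of random unitary matrices satisfies
\[
\bE\la U-V,\Pi_U(\bE U)-\Pi_V(\bE V)\ra\le\bE|U-V|^2.
\]
\end{Lem}

\begin{proof}
Let $(\tilde U,\tilde V)$ be an independent copy of $(U,V)$. Since $U$ is orthogonal to the range of $\Pi_U$, the left-hand side equals
\begin{multline*}
\tfrac12\RE\bE\Tr\big(V^*U\tilde U^*U-V^*\tilde U+U^*V\tilde V^*V-U^*\tilde V\big)\\
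=\tfrac12\RE\bE\Tr\big((UV^*-\tilde U\tilde V^*)(U\tilde U^*-V\tilde V^*)\big).
\end{multline*}
To check this equality, expand the product, use $\RE\Tr X=\RE\Tr X^*$, and exchange the two copies in the terms containing $\tilde U\tilde V^*$. Now
\[
\bE|UV^*-\tilde U\tilde V^*|^2\le2\bE|UV^*-I|^2=2\bE|U-V|^2.
\]
The same bound holds for $|U\tilde U^*-V\tilde V^*|=|V^*U-\tilde V^*\tilde U|$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{Thm}\label{T-All}
Let $f^0$ be a probability measure on $\bU(d)\times\fu(d)$ with finite second moment. For $1\le n\le N$ and $t\ge0$,
\[
\MKd(f(t)^{\otimes n},F_{N:n}(t))^2\le n\,\bE|U_1(t)-\bar U_1(t)|^2\le\frac{nd}N(e^{\ka t}-1)^2.
\]
Conversely, for each $\lambda\in(0,1)$ there is an $f^0$ such that, for all $t\ge0$,
\[
\varliminf_{N\to\infty}N\MKd(f(t),F_{N:1}(t))^2\ge d\,\frac{1-\lambda}\lambda(e^{\lambda\ka t}-1)^2.
\]
\end{Thm}

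\begin{proof}
Set $\Delta^2=\frac1N\sum|U_j-\bar U_j|^2$ and $\bar M_N=\frac1N\sum\bar U_j$. The skew-Hermitian matrices $A_j$ do not contribute to $\dot\Delta$. Lemma \ref{L-OneSided}, applied to a uniformly chosen pair $(U_j,\bar U_j)$, gives
\[
\dot\Delta\le\ka\Delta+\ka|\bar M_N-M|,\qquad\Delta(0)=0.
\]
By independence, $\bE|\bar M_N-M|^2\le d/N$. The upper bound follows from Gronwall's and Minkowski's inequalities and exchangeability. We also obtain
\begin{equation}\label{MN}
\bE|M_N(t)-M(t)|^2\le de^{2\ka t}/N.
\end{equation}

For the converse, take $A=0$ and let $U$ be uniform on the four points $\pm e^{\pm\ii\vartheta}I$, where $\cos^2\vartheta=\lambda$. This measure is stationary, since $M=0$. The particle system consists of four clusters $e^{\ii\theta_l}I$ with random weights $\pi_l$, and
\[
\dot\theta_l=\ka\operatorname{Im}(me^{-\ii\theta_l}),\qquad m=m_1+\ii m_2=\sum_l\pi_le^{\ii\theta_l}.
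\]
The solution is smooth in the weights. Linearizing at $\pi_l=1/4$ gives $\dot m_1=(1-\lambda)\ka m_1$ and $\dot m_2=\lambda\ka m_2$. So, to first order,
\[
\theta_l(t)-\theta_l(0)=m_2(0)\frac{e^{\lambda\ka t}-1}\lambda\cos\theta_l(0)-m_1(0)\frac{e^{(1-\lambda)\ka t}-1}{1-\lambda}\sin\theta_l(0).
\]
The average over $l$ of the square of the right-hand side is at least $m_2(0)^2(e^{\lambda\ka t}-1)^2/\lambda$. Moreover $\sqrt Nm_2(0)$ is asymptotically Gaussian with variance $1-\lambda$. Since $\MKd^2$ is at least the mean squared distance from $U_1(t)$ to the four points, Fatou's lemma gives the claim.
\end{proof}

\section{Emergent Dynamics and Uniform Propagation of Chaos}\label{sec:4}

\subsection{An invariant region}

Set $\eta=1/(200\sqrt d)$ and $\eps_0=1/(2000d)$. Given $T\ge0$, call a continuous path $p$ \emph{admissible} if $\|p(t)\|\le1$ for all $t$ and $|p(t)-I|\le\eta$ for $t\ge T$. Admissible paths form a convex set. Below, integrals against $f^0$ are taken over the initial data of characteristics.

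\begin{Lem}\label{L-Inv}
Let $\eps\le\eps_0$.
\begin{enumerate}
\item[(i)] If $p$ is admissible, then $|Z_t-I|\le2\eps$. Moreover, every solution of \eqref{Frame} satisfies $|V(t)-Z_t|\le2\sqrt d\,|V(s)-Z_s|$ for $t\ge s\ge T$.
\item[(ii)] If a solution of \eqref{KLohe} satisfies $\int|V(T)-I|\,df^0\le2\eps_0$ in some frame, then $P$ is admissible.
\item[(iii)] If in addition $\eps=0$, then $\int_s^\infty|\dot R|\,dt\le2\sqrt d\int|V(s)-I|\,df^0$ for all $s\ge T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Use \eqref{Pair} with $\lambda=1-\eta$. Taking $\tilde V=I$ gives $|Z_t-I|\le2\eps$. Taking $\tilde V=Z$ shows that $|V-Z|$ is nonincreasing when it is at most $1$. As it never exceeds $2\sqrt d$, (i) follows. In (ii), as long as $|P-I|\le\eta$ on $[T,t]$, we get $|P(t)-I|\le2\eps+4\sqrt d\,\eps_0<\eta$. A continuity argument proves (ii).

For (iii), let $e_i$ be an orthonormal eigenbasis of $V$, with eigenvalues $e^{\ii\theta_i}$, $|\theta_i|\le\pi$. Write $e_i^*Pe_i=s_i+\ii\lambda_i$, so that $|s_i-1|\le\eta$ and $|\lambda_i|\le|\Lambda|$. For a trigonometric polynomial $\varphi$, \eqref{Frame} gives
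\[
\frac d{dt}\sum_i\varphi(\theta_i)=-\ii\sum_i\varphi'(\theta_i)\,e_i^*\dot VV^*e_i=-\sum_i\varphi'(\theta_i)\big(s_i\sin\theta_i+\lambda_i(1-\cos\theta_i)\big).
\]
Take for $\varphi$ the Fej\'er means of $|\theta|$. They are nonnegative and converge uniformly to $|\theta|$. Also $|\varphi'|\le1$, and $\varphi'(\theta)\sin\theta\to|\sin\theta|$ pointwise. Put $J(t)=\int\sum_i|\sin\theta_i|\,df^0$. Then $|\dot R|=|\Lambda|\le J$, and
\[
\int\sum_i(1-\cos\theta_i)\,df^0=\RE\Tr(I-P)\le\sqrt d\,\eta.
\]
Integrating in time and against $f^0$, and passing to the limit in $\varphi$, we find for all $t\ge s$
\[
(1-\eta-\sqrt d\,\eta)\int_s^tJ\le\int\sum_i|\theta_i(s)|\,df^0\le\frac\pi2\sqrt d\int|V(s)-I|\,df^0.\qedhere
\]
\end{proof}

When $\eps=0$, it follows that every solution satisfies
\begin{equation}\label{Lyap}
\sup_{t\ge T}\int|U-W|f(t)\le C_d\int|U-W|f(T)\qquad\text{for all }W\in\bU(d),\ T\ge0.
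\end{equation}
Indeed, if the last integral is at most $2\eps_0$, apply the lemma in the frame with $R(T)=W$. Otherwise \eqref{Lyap} is trivial.

\subsection{Entering the invariant region}

The next proof first produces a cluster carrying more than half of the mass. This idea was used for the Kuramoto model in \cite{HKR}; see also \cite{MP}.

\begin{Prop}\label{P-Enter}
Let $f^0$ be absolutely continuous with respect to $\mu\otimes\gamma$ for some finite measure $\gamma$ on $\Sigma$. Suppose that $\cV(t_0)\le1-\de$ for some $t_0$ and $\de>0$, and that $\eps\le10^{-4}\de^3/d$. Then, in a suitable frame,
\[
\varlimsup_{t\to\infty}\int|V(t)-I|\,df^0\le4\eps/\de<\eps_0.
\]
\end{Prop}

\begin{proof}
\noindent$\bullet$ \textit{Step 1.} By \eqref{Energy}, $\dot\cV\le-\cD^2$ as long as $\cD\ge10^{-3}\de^3$. So there is a first time $T\ge t_0$ with $\cD(T)\le10^{-3}\de^3$, and $\cV(T)\le1-\de$. By the polar decomposition, we can choose $R(T)$ so that $P=P(T)\ge0$. Then $\Tr(I-P)\le\Tr(I-P^2)\le1-\de$, and in particular $P\ge\de I$. In an eigenbasis of $V=V(T)$, the diagonal entries of $(\Pi_VP)V^*$ are $-\ii(e_i^*Pe_i)\sin\theta_i$. Therefore
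\[
\int\sum_i\sin^2\theta_i\,df^0\le10^{-6}\de^4,\qquad\int\sum_i(1-\cos\theta_i)\,df^0\le1-\de.
\]
Let $r=\de/100$. The set where $\sum\sin^2\theta_i>r^2$ has mass at most $\de^2/100$. Outside this set, $\cos\theta_i<0$ implies $1-\cos\theta_i\ge2-r^2$, and this happens on a mass at most $(1-\de)/(2-r^2)$. On the remaining set, $|V-I|^2\le2r^2$. Hence the ball $|V-I|\le\de/50$ carries mass $m\ge\frac12+\frac\de3$.

\smallskip
\noindent$\bullet$ \textit{Step 2.} While this ball carries mass at least $m$, we have
\[
S\ge\big(m(1-\de/50)-(1-m)\big)I>\tfrac\de2I.
\]
While $S\ge\frac\de2I$, the ball is positively invariant, by \eqref{Pair} with $\tilde V=I$. By continuity, $S\ge\frac\de2I$ for all $t\ge T$. Then \eqref{Pair} also gives $|Z_t-I|\le4\eps/\de$.

\smallskip
\noindent$\bullet$ \textit{Step 3.} Since $\|q\|\le2$, we have $B+B^*=-S+zq+qz\le-\frac\de4I$. Thus $a_t\to0$ exponentially, and $w_t$ has a limit $w_\infty(A)$. For each $A$, the matrix $I-w_\infty x$ is invertible for Lebesgue-almost every $x$. By \eqref{Solution} and \eqref{Factor}, $V(t)-Z_t\to0$ for $f^0$-almost every characteristic. We conclude by dominated convergence.
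\end{proof}

\subsection{Identical Hamiltonians}

Here $f^0=\rho^0\otimes\de_{A_0}$, so that $\eps=0$ and $\cV$ is nonincreasing.

\begin{Def}
A probability measure $\rho^0$ on $\bU(d)$ is synchronizing if $\cV(t)\to0$ as $t\to\infty$.
\end{Def}

This property depends neither on $\ka$ nor on $A_0$. To show that it is generic, we lift the dynamics to $G$. For spheres, such a lift was studied in \cite{LMS} as a hyperbolic gradient flow. We use its effect on volumes.

\begin{Prop}\label{P-Generic}
For every probability measure $\rho$ on $\bU(d)$, the measure $g\#\rho$ is synchronizing for Haar-almost every $g\in G$.
\end{Prop}

\begin{proof}
Put $M(g)=\int g\cdot U\,\rho(dU)$ and $\mathsf X(E)=\frac12\left(\begin{smallmatrix}0&E\\E^*&0\end{smallmatrix}\right)$. Let $\cT_t$ be the flow of $\dot g=\mathsf X(M(g))g$ on $G$. It is global, and $\|\cT_tg\|\le e^{t/2}\|g\|$. Since $\mathsf X(E)$ generates the vector field $V\mapsto\Pi_VE$, the solution issued from $g\#\rho$ is $(\cT_tg)\#\rho$.

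The fields $g\mapsto\mathsf X(E)g$ preserve the Haar measure $\vol$. Summing over a real orthonormal basis of $d\times d$ matrices $E$, we see that the divergence of our vector field is
\[
\int\sum_E\la E,\Pi_{g\cdot U}E\ra\rho(dU)=\dim\bU(d)=d^2.
\]
Hence $\cT_t$ multiplies volumes by exactly $e^{d^2t}$.

On the other hand, under $\vol$ the singular values $s_i$ of $g_{12}$ have density
\begin{equation}\label{Cartan}
c\prod_{i<j}(s_i^2-s_j^2)^2\prod_is_i.
\end{equation}
This is the integration formula for the Cartan decomposition \cite[Ch.~I, Theorem 5.8]{He}. Its Jacobian here is $\prod_{i<j}\sinh^2(r_i-r_j)\sinh^2(r_i+r_j)\prod_i\sinh2r_i$, with $s_i=\sinh r_i$.

For $n\ge1$ and $\de>0$, let
\[
\mathcal N=\{g:\ \|g\|\le n,\ |M(\cT_tg)|\le(1-\de)\sqrt d\ \text{ for all }t\ge0\}.
\]
Since $g_{22}^*g_{22}=I+g_{12}^*g_{12}$, we have $\|g_{12}g_{22}^{-1}\|\le1$ and $\prod s_i\le|\det g_{22}|$. Along trajectories starting in $\mathcal N$,
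\[
\frac d{dt}\log|\det g_{22}|=\tfrac12\la M,g_{12}g_{22}^{-1}\ra\le\tfrac12(1-\de)d.
\]
So, on $\cT_t\mathcal N$, all the $s_i$ are at most $ne^{t/2}$, and the smallest is at most $ne^{(1-\de)t/2}$. By \eqref{Cartan},
\[
e^{d^2t}\vol(\mathcal N)=\vol(\cT_t\mathcal N)\le Ce^{(d^2-\de)t}.
\]
Thus $\vol(\mathcal N)=0$. Since $|M|$ is nondecreasing, countably many such sets cover all exceptional $g$.
\end{proof}

\begin{Thm}\label{T-Dich}
Let $f^0=\rho^0\otimes\de_{A_0}$.
\begin{enumerate}
\item[(i)] If $\rho^0$ is any synchronizing probability measure, then for every $n$
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \MKd(f(t)^{\otimes n},F_{N:n}(t))=0.
\]
\item[(ii)] Let $\rho^0$ be absolutely continuous. It is synchronizing if and only if $\cV(t)<1$ for some $t\ge0$. If it is not synchronizing, then
\[
\varliminf_{t\to\infty}\MKd(f(t)^{\otimes2},F_{N:2}(t))\ge1\qquad\text{for every }N\ge2.
\]
\item[(iii)] Synchronizing densities form an open dense subset of the probability densities in $L^1(\mu)$. The same holds in $C^m(\bU(d))$ for $0\le m\le\infty$.
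\end{enumerate}
\end{Thm}

\begin{proof}
For (i) we combine a finite-time estimate with late-time stability, following the scheme of \cite{CLP}. For each $T$ there is a $W\in\bU(d)$ with $\int|U-W|^2f(T)\le2\cV(T)$. Apply \eqref{Lyap} to $f$ and to the empirical measure, and use Theorem \ref{T-All} on $[0,T]$. This yields
\[
\sup_{t\ge0}\bE|U_1(t)-\bar U_1(t)|\le C\big(\cV(T)^{1/2}+e^TN^{-1/2}\big).
\]
Let $N\to\infty$ and then $T\to\infty$. Since $|U_1-\bar U_1|\le2\sqrt d$, (i) follows.

The equivalence in (ii) is Proposition \ref{P-Enter} with $\eps=0$. Next, let $\mathcal E\subset\bU(d)^N$ be the set of configurations whose empirical measure is not synchronizing. By Proposition \ref{P-Generic} and Fubini's theorem, $g^{-1}\cdot\mathcal E$ is $\mu^{\otimes N}$-negligible for some $g$. Since $g$ acts by a diffeomorphism, $\mathcal E$ is negligible. Therefore $\bE|U_1(t)-U_2(t)|^2\to0$. If $\rho^0$ is not synchronizing, then $\bE|\bar U_1(t)-\bar U_2(t)|^2=2\cV(t)\ge2$. The function $|U_1-U_2|$ is $\sqrt2$-Lipschitz, so the lower bound follows.

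By Lemma \ref{L-OneSided}, the solution map at time $t$ is $e^t$-Lipschitz for $\MKd$. So the condition $\cV(t)<1$ is open. Density follows from Proposition \ref{P-Generic}, because $g\#\rho^0\to\rho^0$ in each of the stated topologies as $g\to I$.
\end{proof}

The threshold $1$ is optimal. If $\rho^0$ is invariant under $U\mapsto U\operatorname{diag}(1,\dots,1,-1)$, then the last column of $M(t)$ vanishes, and $\cV(t)\ge1$ for all $t$. There are smooth densities of this kind with $\cV(0)$ arbitrarily close to $1$; for $d\ge2$ their mean is nonzero. Note also that the diameter assumption of \cite[Theorem 4.1]{GH} implies $\cV(0)<1$.

\section{Convergence Rate for All Times}\label{sec:5}

Throughout this section we fix $\beta\in[0,1]$ and make two assumptions.
\begin{itemize}
\item[(H1)] $f^0=f^0(U,A)\mu(dU)\gamma(dA)$, where $\gamma$ is a finite measure whose support $\Sigma$ has diameter $\alpha<\infty$, and $\sup_A\|f^0(\cdot,A)\|_{C^{0,\beta}}<\infty$.
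\item[(H2)] For some $t_0\ge0$, we have $\cV(t_0)<1$ and $\alpha\le10^{-4}d^{-1}(1-\cV(t_0))^3\ka$.
\end{itemize}
If $\alpha=0$, (H2) says that the datum is synchronizing. If $\alpha>0$, it holds for all large $\ka$ whenever the $U$-marginal of $f^0$ is synchronizing. Indeed, by Lemma \ref{L-OneSided}, the term $A_tU$ changes $\cV(t)^{1/2}$ by at most $\eps(e^t-1)$ in normalized time.

By Proposition \ref{P-Enter}, we can fix a frame $R$, with $R(0)=I$, and a time $T$ such that $\int|V(T)-I|\,df^0\le\eps_0$. Admissibility and the factorization \eqref{Factor} refer to this $T$. In particular, $P$ is admissible. Constants may depend on $f^0$ and $\ka$. They are uniform in $A\in\Sigma$ and in admissible paths.

\subsection{Dependence on the order parameter}

For a continuous path $u$, let $\|u\|_t=\sup_{[0,t]}|u|$. A prime denotes the derivative along $p+\tau u$ at $\tau=0$.

\begin{Lem}\label{L-Deriv}
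Let $p$ be admissible. Then $h_t$ stays in a fixed compact subset of $G$, and
\begin{gather}
\|Dk_t\|\le Ce^t,\qquad\int|k_t\cdot V-Z_t|\,\mu(dV)\le Ce^{-4t/5},\label{Focus}\\
|z_t'|\le3\eps\int_0^te^{-(t-s)/2}|u(s)|\,ds,\qquad|h_t'|\le C\int_0^te^{-s/2}|u(s)|\,ds,\label{First}\\
|a_t'a_t^{-1}|\le Ce^{t/100}\int_0^t|u|,\qquad|(k_t\cdot V)'|\le2|z_t'|+C|a_t'a_t^{-1}|\,|k_t\cdot V-Z_t|,\label{Firstk}\\
|z_t''|+|h_t''|\le C\|u\|_t^2,\qquad|a_t''a_t^{-1}|\le Ce^{t/25}\|u\|_t^2.\label{Second}
\end{gather}
\end{Lem}

\begin{proof}
For $t\le T$ this follows from \eqref{Lift}. For $t\ge T$, we have $|z|\le2\eps$, $|q|\le2\eta$ and $|B+\frac12I|\le\eta$. Hence
\begin{equation}\label{Propag}
\|a_ta_s^{-1}\|\le e^{-(t-s)/2+|t-s|/200}\qquad(s,t\ge T).
\end{equation}
So $w_t$ and $h_t$ are bounded. The bound on $Dk_t$ follows from \eqref{Crude}, since $k_t$ acts as $g_th_t^{-1}$.

By rotation invariance, the mean number of eigenvalues of a Haar unitary matrix in an arc is proportional to the length of the arc. Thus $x=\cC^{-1}(V)$ satisfies $\mu(|x|>r)\le C/r$, and $|x|^{9/10}$ is integrable. Since
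\[
|k_t\cdot V-Z_t|\le\min(2\sqrt d,2\|a_t\|^2|x|)\le C(\|a_t\|^2|x|)^{9/10},
\]
we obtain \eqref{Focus}.

The coefficients $b,q$ are affine in $p$, with $|b'|\le|u|/2$ and $|q'|\le|u|$. Differentiating \eqref{Riccati} and \eqref{aw} gives
\begin{gather*}
\dot z'=Bz'+z'B^*+b'z+zb'^*+zq'z,\qquad\dot z''=Bz''+z''B^*+O\big(|z'|(|u|+|z'|)\big),\\
a_t'a_t^{-1}=\int_T^ta_ta_s^{-1}B_s'\,a_sa_t^{-1}ds,\qquad
a_t''a_t^{-1}=\int_T^ta_ta_s^{-1}(B_s''+2B_s'a_s'a_s^{-1})a_sa_t^{-1}ds.
\end{gather*}
Here $|B'|\le|u|+|z'|$ and $|B''|\le|z''|+2|z'||u|$. With \eqref{Propag}, these identities yield the stated bounds on the derivatives of $z$ and $a$. Differentiating $w_t=\int_T^ta^*qa$, we get
\[
|w_t'|\le C\int_T^te^{-0.99s}\Big(|u(s)|+e^{s/100}\int_0^s|u|\Big)ds\le C\int_0^te^{-s/2}|u(s)|\,ds,
\]
and likewise $|w_t''|\le C\|u\|_t^2$. This proves the bounds on $h'$ and $h''$.

Finally, $k(z,a)=k(z,I)k(0,a)$, and the maps $k(z,I)$ are uniformly bi-Lipschitz. Varying $z$ contributes at most $2|z'|$ to $|(k\cdot V)'|$. Varying $a$ moves the point $k(0,a)\cdot V$ along a smooth vector field on $\bU(d)$, which is linear in $a'a^{-1}$ and vanishes at $I$. This gives the second part of \eqref{Firstk}.
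\end{proof}

Define $\cF_t(p)=\int\Phi_t^p\,df^0$, so that $P(t)=\cF_t(P)$. With a sufficiently large constant $C$, set
\[
\cK_\beta v(t)=\int_0^t\Big(\tfrac18e^{-(t-s)/2}+Ce^{-\beta t/4-s/2}\Big)v(s)\,ds.
\]

\begin{Lem}\label{L-Volt}
Let $p$ be admissible and $u$ continuous.
\begin{enumerate}
\item[(i)] $|D\cF_t(p)u|\le\cK_\beta|u|(t)$. If $p+u$ is admissible, then
\[
|\cF_t(p+u)-\cF_t(p)|\le\cK_\beta|u|(t),\qquad\int|\Phi_t^{p+u}-\Phi_t^p|^2df^0\le C\|u\|_t.
\]
\item[(ii)] If $p+u$ is admissible and $e^{t/50}\|u\|_t\le c$, then
\[
|\cF_t(p+u)-\cF_t(p)-D\cF_t(p)u|\le C\big(\|u\|_t^{1+\beta}+e^{t/25}\|u\|_t^2\big).
\]
\item[(iii)] Let $\omega>0$ be such that $e^{\beta t/4}\omega(t)$ is nondecreasing. If $v\ge0$ is bounded and $v\le\omega+\cK_\beta v$ on $[0,t_1]$, then $v\le C\omega$ on $[0,t_1]$, with $C$ independent of $\omega$ and $t_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) For each $A$, the density $\varrho$ of $h_t\#(f^0(\cdot,A)\mu)$ is bounded in $C^{0,\beta}$. Differentiate \eqref{Factor}. By Lemma \ref{L-Deriv}, the variation of $k_t$ has $L^1(f^0)$ norm at most
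\[
6\eps\int_0^te^{-(t-s)/2}|u(s)|\,ds+Ce^{-3t/4}\int_0^t|u|.
\]
The variation of $h_t$ has $L^1(f^0)$ norm at most $C\sup_A|h_t'|$, by Lemma \ref{L-Osc}. Its integral against $f^0$ has norm at most $Ce^{-4\beta t/5}\sup_A|h_t'|$, by Lemma \ref{L-Smooth} and \eqref{Focus}. This bounds $D\cF_t$. For the other two bounds, integrate along the segment from $p$ to $p+u$, and use $|\Phi^{p+u}_t-\Phi^p_t|\le2\sqrt d$.

(ii) Write $k^{p+u}_t=jk_t^p$ and $h_t^{p+u}=e^\xi h_t^p$. By Lemma \ref{L-Deriv},
\begin{equation}\label{xi}
\xi=h_t'h_t^{-1}+O(\|u\|_t^2).
\end{equation}
We have $j=k(z^{p+u},a^{p+u}(a^p)^{-1})k(-z^p,I)$. So the same lemma gives, uniformly in $W$,
\[
j\cdot W=W+X(W)+O(e^{t/25}\|u\|_t^2),
\]
where the vector field $X$ is linear in $u$ and $\|X\|_{C^1}\le Ce^{t/50}\|u\|_t$. Substitute $W=k_t^pe^\xi\cdot V$ and integrate against $\varrho\mu$. By Lemma \ref{L-Smooth}, the integral of $W$ is affine in $\xi$ up to $O(|\xi|^{1+\beta})$. The integral of $X(W)$ differs from its value at $\xi=0$ by $O(\|X\|_{C^1}|\xi|)$. Integrating in $A$ proves (ii).

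(iii) For $s\le t$ we have $\omega(s)\le e^{\beta(t-s)/4}\omega(t)$. Hence $m(t)=\sup_{[0,t]}v/\omega$ satisfies
\[
m(t)\le1+\tfrac12m(t)+C\int_0^te^{-s/2}m(s)\,ds.
\]
Gronwall's lemma concludes the proof.
\end{proof}

\subsection{A sampling estimate}

Let $R_N$ be the frame of the particle system with $R_N(0)=I$. Put $V_j=U_jR_N^*$, $P_N=M_NR_N^*$ and $\bar V_j=\bar U_jR^*$. Then
\begin{equation}\label{FixedPoint}
P_N(t)=\int\Phi_t^{P_N}df_N^0,\qquad|R_N(t)-R(t)|\le\int_0^t|P_N-P|,
\end{equation}
where the inequality comes from differentiating $R^*R_N$. Set $T_N=3\log N$.

\begin{Lem}\label{L-Sample}
For large $N$ there is an event $\Omega$, with $\bP(\Omega^c)\le C/N$, on which $P_N$ is admissible and
\begin{equation}\label{Bern}
\Big|\int\psi\,d(f_N^0-f^0)\Big|\le\sL\big(N^{-1/2}\|\psi\|_{L^2(f^0)}+N^{-1}\|\psi\|_\infty\big)+N^{-2}.
\end{equation}
This holds simultaneously for all functions $\psi$ of the form $\Phi_t^p$, $\Phi_t^p-\Phi_t^{\tilde p}$ or $|\Phi_{T_N}^p-Z_{T_N}^p|$, where $t\le T_N$ and $p,\tilde p$ are admissible.
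\end{Lem}

\begin{proof}
By \eqref{MN} and Gronwall's lemma, $\bE|R_N(T)-R(T)|^2\le C/N$. Together with Theorem \ref{T-All} and Chebyshev's inequality, this gives $\frac1N\sum|V_j(T)-I|\le2\eps_0$ outside an event of probability $C/N$. Then $P_N$ is admissible by Lemma \ref{L-Inv}.

By \eqref{Lift}, $g_t^p$ extends to an entire function of the complex matrix $A$. For $t\le T_N$ it is bounded by $N^C$ on the ball $|A-A_0|\le1$. On $\Sigma$, it is therefore within $N^{-9}$ of its Taylor polynomial of degree $C\log N$. These polynomials lie in a ball of radius $N^C$ in a subspace of $C(\Sigma)$ of dimension at most $\sL$. So the family of all the functions $g_t^p$ has an $N^{-8}$-net with at most $e^{\sL}$ elements.

Recall that $\|g_t\|\le N^{3/2}$ and $Z_t=g_tg_T^{-1}\cdot I$ for $T\le t\le T_N$. By \eqref{Crude}, the functions $\psi$ have an $N^{-4}$-net for the uniform norm, again with at most $e^{\sL}$ elements. Apply Bernstein's inequality to each real component of each element of this net, and take a union bound. This gives \eqref{Bern} outside an event of probability $1/N$.
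\end{proof}

\subsection{The main estimate}

\begin{Thm}\label{T-Rate}
Assume {\rm(H1)} and {\rm(H2)}. There is a constant $C=C(f^0,\ka,\beta)$ such that
\[
\MKd(f(t),F_{N:1}(t))^2\le C\Big(\frac1{N^{(1+\beta)/2}}+\frac{\alpha^2t^2}N\Big)\qquad\text{for all }t\ge0,\ N\ge1.
\]
The growth in time is due only to a collective rotation. More precisely, there is a unitary matrix $Q_N(t)$, depending symmetrically on the $N$ oscillators, such that
\[
\sup_{t\ge0}\ \MKd\big(f(t),\operatorname{law}(U_1(t)Q_N(t),A_1)\big)^2\le CN^{-(1+\beta)/2}.
\]
\end{Thm}

\begin{proof}
Both squared distances are at most $4d$, so we may take $N$ large. Let $Q_N=R_N^*R$. It suffices to prove that, for all $t\ge0$,
\begin{gather}
\bE|R_N(t)-R(t)|^2\le C\big(N^{-(1+\beta)/2}+\eps^2t^2/N\big),\label{GoalR}\\
\MKd\big(\operatorname{law}(V_1(t),A_1),\operatorname{law}(\bar V_1(t),A_1)\big)^2\le CN^{-(1+\beta)/2}.\label{GoalV}
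\end{gather}
Events of probability $O(1/N)$ are harmless in both inequalities.

\smallskip
\noindent$\bullet$ \textit{Step 1: fluctuations of the order parameter.} Let $u=\mathbf 1_\Omega(P_N-P)$ and $\Gamma(t)=\int\Phi_t^Pd(f_N^0-f^0)$. On $\Omega$, \eqref{FixedPoint} gives
\begin{equation}\label{Equ}
u=\cF(P+u)-\cF(P)+\Gamma+r,\qquad r(t)=\int(\Phi_t^{P_N}-\Phi_t^P)\,d(f_N^0-f^0).
\end{equation}
On $[0,T_N]$, \eqref{Bern} gives $|\Gamma+r|\le\sL N^{-1/2}$. Lemma \ref{L-Volt} then bounds $u$, and hence the $L^2(f^0)$ norm of $\Phi_t^{P_N}-\Phi_t^P$. A second use of \eqref{Bern} bounds $r$. The result is
\begin{equation}\label{Rough}
\|u\|_{T_N}\le\sL N^{-1/2},\qquad\|r\|_{T_N}\le\sL N^{-3/4}.
\end{equation}
For $t\ge T_N$ and admissible $p$, Lemma \ref{L-Inv}(i), \eqref{Focus} and \eqref{Bern} imply that, on $\Omega$,
\begin{equation}\label{Late}
\int|\Phi_t^p-Z_t^p|\,d(f_N^0+f^0)\le\sL/N.
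\end{equation}
Since $u-\Gamma=\int(\Phi_t^{P_N}-\Phi_t^P)df_N^0$, we get $|u(t)|\le|\Gamma(t)|+\sup_A|Z_t^{P_N}-Z_t^P|+\sL/N$ for these $t$. By \eqref{First}, the inequality
\[
|u|\le\cK_\beta|u|+|\Gamma|+\sL N^{-3/4}
\]
therefore holds for all $t\ge0$. By independence and \eqref{Focus},
\[
\bE|\Gamma(t)|^2\le\frac1N\int|\Phi_t^P-I|^2df^0\le\frac CN(\eps^2+e^{-4t/5}).
\]
Minkowski's inequality and Lemma \ref{L-Volt}(iii) now give
\begin{equation}\label{L2}
(\bE|u(t)|^2)^{1/2}\le CN^{-1/2}(\eps+e^{-\beta t/4})+\sL N^{-3/4}\le CN^{-1/2}\qquad(t\ge0).
\end{equation}

We also need the mean of $u$. Set $\varsigma=\sL(N^{-(1+\beta)/2}+N^{-3/4})$. By \eqref{Equ}, \eqref{Rough} and Lemma \ref{L-Volt}(ii), we have $u=D\cF(P)u+\Gamma+O(\varsigma)$ on $\Omega$ for $t\le T_N$. Since $\Gamma$ is bounded and centered, $\bE(\mathbf 1_\Omega\Gamma)=O(1/N)$. Taking expectations gives $|\bE u|\le\cK_\beta|\bE u|+C\varsigma$, so that
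\begin{equation}\label{Bias}
\|\bE u\|_{T_N}\le C\varsigma.
\end{equation}

\smallskip
\noindent$\bullet$ \textit{Step 2: the frames.} If $\eps>0$, \eqref{FixedPoint} and \eqref{L2} bound the left-hand side of \eqref{GoalR} by $C(1+t^2)/N$. This suffices, since $C$ may depend on $\eps$. If $\eps=0$, Lemma \ref{L-Inv}(iii) and \eqref{Late} show that, on $\Omega$, both frames move by at most $\sL/N$ after time $T_N$. Thus $|R_N-R|\le\int_0^{T_N}|u|+\sL/N$. By \eqref{L2}, the mean square of this bound is $O(1/N)$ if $\beta>0$, and at most $\sL/N$ if $\beta=0$. This proves \eqref{GoalR}.

\smallskip
\noindent$\bullet$ \textit{Step 3: decoupling the first oscillator.} Replace $(U_1^0,A_1)$ by an independent copy. Let $\hat P_N$ and $\hat\Omega$ be the path and the event for the new system. Put
\[
\hat u=\mathbf 1_{\hat\Omega}(\hat P_N-P),\qquad p=P+\hat u,\qquad\hat V(t)=\Phi_t^p(U_1^0,A_1).
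\]
The path $p$ is admissible and independent of $(U_1^0,A_1)$, and $\hat u$ has the law of $u$. Given $p$, the pair $(h_t^p\cdot U_1^0,A_1)$ thus has a uniformly bounded density with respect to $\mu\otimes\gamma$. We claim that
\begin{equation}\label{Cavity}
\bE|V_1(t)-\hat V(t)|^2\le C/N\qquad(t\le T_N).
\end{equation}

On $\Omega\cap\hat\Omega$, the difference $v=P_N-p$ satisfies
\[
v=\cF(P_N)-\cF(p)+\hat r+O(1/N),\qquad\hat r(t)=\int(\Phi_t^{P_N}-\Phi_t^p)\,d(f_N^0-f^0).
\]
By \eqref{Bern} and Lemma \ref{L-Volt}, $\|v\|_{T_N}\le\sL(N^{-1/2}\|v\|_{T_N}^{1/2}+N^{-1})$. Hence $\|v\|_{T_N}\le\sL/N$ and $|\hat r|\le\sL/N$. By \eqref{Duhamel} and \eqref{Bern}, we also have $|\hat r(t)|\le\sL N^{-3/2}e^t$. Interpolating between the last two bounds removes the logarithms:
\[
|\hat r(t)|\le\sL N^{-9/8}e^{t/4}\le Ce^{t/4}/N.
\]
Lemma \ref{L-Volt}(iii) gives $|v(t)|\le Ce^{t/4}/N$. So, by \eqref{First} and \eqref{Firstk},
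\[
|h_t^{P_N}-h_t^p|\le C/N,\qquad\sup_W|k_t^{P_N}\cdot W-k_t^p\cdot W|\le Ce^{t/50}\|v\|_{T_N}\le CN^{-1/2}.
\]
With $W=h_t^p\cdot U_1^0$, it follows that
\[
|V_1(t)-\hat V(t)|^2\le\frac CN+C\sup_{\|H\|\le C/N}|k_t^p\cdot(We^{\ii H})-k_t^p\cdot W|.
\]
Condition on $p$ and apply Lemma \ref{L-Osc}. This proves \eqref{Cavity}.

\smallskip
\noindent$\bullet$ \textit{Step 4: times $t\ge T_N$.} By \eqref{First} and \eqref{L2}, both $\mathbf 1_\Omega\sup_A|Z_t^{P_N}-Z_t^P|$ and $\sup_A|Z_t^p-Z_t^P|$ have mean square $O(1/N)$, uniformly in $t$. By \eqref{Focus}, $\bE|\hat V(T_N)-Z_{T_N}^p(A_1)|^2\le CN^{-2}$. Combining these facts with \eqref{Cavity}, we get
\[
\bE\,\mathbf 1_\Omega|V_1(T_N)-Z_{T_N}^{P_N}(A_1)|^2\le C/N.
\]
By Lemma \ref{L-Inv}(i), this bound persists for all $t\ge T_N$. Also $\bE|\bar V_1(t)-Z_t^P(A_1)|^2\le CN^{-2}$ for these $t$. Hence $\bE|V_1(t)-\bar V_1(t)|^2\le C/N$, and \eqref{GoalV} holds for $t\ge T_N$.

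\smallskip
\noindent$\bullet$ \textit{Step 5: times $t\le T_N$.} We first replace $k_t^p$ by the deterministic element $k=k_t^P$. Integrate \eqref{Firstk} along the segment from $P$ to $p$, condition on $p$, and use \eqref{Focus} and \eqref{L2}. This gives
\[
\bE|\hat V(t)-kh_t^p\cdot U_1^0|^2\le C\bE\Big(\int_0^te^{-(t-s)/2}|\hat u|\,ds\Big)^2+Ce^{t/50-4t/5}\,\bE\Big(\int_0^t|\hat u|\Big)^2\le\frac CN.
\]
In view of \eqref{Cavity}, it remains to compare the laws of $(kh_t^p\cdot U_1^0,A_1)$ and $(kh_t^P\cdot U_1^0,A_1)$. We do this for each $A$; the resulting transport costs are then integrated against $\gamma$.

Write $h_t^p=e^\xi h_t^P$ and $\bar\xi=\bE\xi$. From \eqref{First} and \eqref{L2}, and from \eqref{xi}, \eqref{Rough} and \eqref{Bias}, we get respectively
\[
\bE|\xi|^2\le C/N,\qquad|\bar\xi|\le C\min(N^{-1/2},\varsigma).
\]
Let $\varrho\mu=h_t^P\#(f^0(\cdot,A)\mu)$, and consider the three measures of equal mass
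\[
m_0=k\#(\varrho\mu),\qquad m_1=(ke^{\bar\xi})\#(\varrho\mu),\qquad m_2=\bE\big[(ke^\xi)\#(\varrho\mu)\big].
\]
By the independence of $p$ and $(U_1^0,A_1)$, the fibers to be compared are $m_2$ and $m_0$.

Let $\Psi$ be as in Lemma \ref{L-Smooth}. In its Taylor expansion at $\bar\xi$, the linear term has mean zero. So
\[
|\bE\Psi(\xi)-\Psi(\bar\xi)|\le C\bE|\xi-\bar\xi|^{1+\beta}\le CN^{-(1+\beta)/2}.
\]
By Kantorovich--Rubinstein duality,
\[
\MKd(m_1,m_2)^2\le2\sqrt d\,\MK(m_1,m_2)\le CN^{-(1+\beta)/2}.
\]
For $m_0$ and $m_1$ we have two bounds:
\[
\MKd(m_0,m_1)^2\le Ce^t|\bar\xi|^2,\qquad\MKd(m_0,m_1)^2\le C\big(e^{-4\beta t/5}|\bar\xi|+|\bar\xi|^{1+\beta}\big).
\]
For the first, couple $k\cdot V$ with $ke^{\bar\xi}\cdot V$. Their distance is $O(e^t|\bar\xi|)$ pointwise by \eqref{Focus}, and $O(|\bar\xi|)$ in $L^1(\mu)$ by Lemma \ref{L-Osc}. The second bound follows from duality, Lemma \ref{L-Smooth} and \eqref{Focus}.

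If $\beta=0$, the second bound is $O(N^{-1/2})$, as required. Let $\beta>0$. If $e^t\le N^{2/5}$, the first bound is at most $\sL(N^{-3/5-\beta}+N^{-11/10})$. If $e^t\ge N^{2/5}$, the second is at most $C(N^{-8\beta/25}\varsigma+N^{-(1+\beta)/2})$. Since $\frac34+\frac{8\beta}{25}>\frac{1+\beta}2$, both are $O(N^{-(1+\beta)/2})$. This proves \eqref{GoalV}.
\end{proof}

\section{Optimality of the Convergence Rate}\label{sec:6}

\subsection{Smooth data}

A nonnegative, compactly supported $C^2$ function has a Lipschitz square root. The next theorem therefore applies to all such densities satisfying (H2).

\begin{Thm}\label{T-Lower}
Assume {\rm(H2)}. Suppose that $f^0$ has a compactly supported density with Lipschitz square root, with respect to either
\begin{enumerate}
\item[(a)] $\mu\otimes\de_{A_0}$, or
\item[(b)] the product of $\mu$ and the Lebesgue measure on $\fu(d)$.
\end{enumerate}
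Then there are $c,C>0$ such that, for $N\ge2$ and $t\ge C\log N$,
\[
c\min\Big(1,\frac{1+\alpha^2t^2}N\Big)\le\MKd(f(t),F_{N:1}(t))^2\le C\min\Big(1,\frac{1+\alpha^2t^2}N\Big).
\]
\end{Thm}

\begin{proof}
The upper bound is Theorem \ref{T-Rate} with $\beta=1$. For the lower bound we use Le Cam's two-point method.

In case (a), multiply all the $U_j^0$ by $e^{\ii\tau}$, with $\tau=cN^{-1/2}$. At time $t$, each oscillator is then transformed by $\Theta(U,A)=(e^{\ii\varphi}U,A)$, where $\varphi=\tau$. In case (b), add $\ii\tau I$ to all the $A_j$, with $\tau=c\min(N^{-1/2},1/t)$. Each oscillator is then transformed by $\Theta(U,A)=(e^{\ii\varphi}U,A+\ii\tau I)$, where $\varphi=\tau t$.

In both cases $f^0$ moves by $O(\tau)$ in Hellinger distance. So $(f^0)^{\otimes N}$ moves by $O(\tau\sqrt N)$ in total variation. For small $c$, the measures $F=F_{N:1}(t)$ and $\Theta\#F$ therefore differ by at most $1/2$ on every set.

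By \eqref{Pair}, the map $A\mapsto Z_t^P(A)$ is $2$-Lipschitz on the ball $|A-A_0|\le\eps$. Extend it to $\fu(d)$ by projecting onto this ball. The function $E(U,A)=|U-Z_t^P(A)R(t)|$ is then $3$-Lipschitz, and for $t\ge10$ it satisfies $E+E\circ\Theta\ge\varphi/2$. So the set $\{E<\varphi/4\}$ is disjoint from its preimage under $\Theta$, and its $F$-measure is at most $3/4$. Thus $\|E\|_{L^2(F)}\ge\varphi/8$. On the other hand, $\|E\|_{L^2(f(t))}\le Ce^{-2t/5}$ by \eqref{Focus}. For $t\ge C\log N$ we conclude that $\MKd(f(t),F)\ge\varphi/48$.
\end{proof}

\subsection{H\"older data}

Below Lipschitz regularity, the loss in \eqref{Main} is real. It comes from oscillators that start near the repelling point of the flow.

\begin{Thm}\label{T-Holder}
Let $d=1$, $0\le\beta<1$ and $\nu>(1+\beta)/2$. There is a synchronizing density $\rho^0\in C^{0,\beta}$ such that, for $f^0=\rho^0\otimes\de_0$ and infinitely many $N$,
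\[
\sup_{t\ge0}\MKd(f(t),F_{N:1}(t))^2\ge N^{-\nu}.
\]
\end{Thm}

The construction is given in Appendix \ref{App:A}.

\section{Conclusion}\label{sec:7}

The exponential growth in the mean-field estimate for the Lohe model cannot be avoided for arbitrary data, and its optimal rate is $2\ka$. For identical Hamiltonians and absolutely continuous data, we have characterized uniform-in-time propagation of chaos, shown that it is generic, and found the optimal rate for the first marginal on the H\"older scale. For nonidentical Hamiltonians at strong coupling, the only error that grows in time is a collective rotation, which becomes visible at times of order $\sqrt N$.

The constant in (H2) is not meant to be optimal. In particular, (H2) does not cover the whole coupling range $\ka>(3/2)^{3/2}\alpha$ considered in \cite[Theorem 5.1]{GH} for data of small diameter. At moderate coupling, or for unbounded Hamiltonians, we prove only Theorem \ref{T-All}. The long-time behavior of the error in those regimes is not settled here.

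\appendix

\section{Proof of Theorem \ref{T-Holder}}\label{App:A}

Write $U=e^{\ii\theta}$. After increasing $\beta$ slightly and decreasing $\nu$ if necessary, we may assume that $\beta>0$ and $\nu<1$. Choose $s$ and $\de\in(0,1/10)$ such that $s(1+\beta)<\nu$ and $s(1-2\de)>1/2$.

\smallskip
\noindent$\bullet$ \textit{Step 1: the density.} Let $\chi_0,\chi$ be smooth, even, nonnegative bumps. We take $\chi_0$ supported near $0$, and $\chi$ supported in $\{1/2\le|y|\le1\}$ with $\int\chi^2=1$. Set $r_n=N_n^{-s}$, where $N_1$ is large and $\log N_n\ge1/r_{n-1}$. Define a probability density with respect to $d\theta$ by
\[
\rho^0(\theta)=c\chi_0(\theta)^2+\sum_{n\ge1}r_n^\beta\,\chi\Big(\frac{\theta-\pi}{r_n}\Big)^2.
\]
The bumps have disjoint supports, so $\rho^0\in C^{0,\beta}$. We can make $\omega=\int|U-1|\rho^0d\theta$ as small as we wish. Then $\cV(0)<1$, so $\rho^0$ is synchronizing. By \eqref{Lyap}, we may also assume that every solution with $\int|U-1|f(0)\le4\omega$ satisfies $|M(t)-1|\le\de$ for all $t$.

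Fix a large $n$, and write $N=N_n$, $r=r_n$ and $t_*=\log(1/r)$. Call an initial state \emph{late} if $|\theta-\pi|\le r$, and \emph{early} otherwise. The late states have mass $m\in[r^{1+\beta},2r^{1+\beta}]$, so $m\gg N^{-\nu}\gg\sL/N$. By symmetry, the kinetic characteristics solve $\dot\theta=-M\sin\theta$ with $0<M\le1$. The late ones thus remain in $\{|\theta-\pi|\le1\}$ until time $t_*$, and $f(t_*)\{\cos\theta\le-1/2\}\ge m$. We shall prove that
\begin{equation}\label{Escape}
F_{N:1}(t_*)\{\cos\theta\le0\}=o(m).
\end{equation}
Every coupling must then move a mass $m-o(m)$ by at least $1/2$, and the theorem follows.

\smallskip
\noindent$\bullet$ \textit{Step 2: an auxiliary system.} Condition on the set of late oscillators and on their initial states. By Chernoff's bound, there are at most $2mN$ of them, except on an event of probability $o(m)$ which we discard. The early oscillators are independent, with an even density $\tilde\rho$. The function $\sqrt{\tilde\rho}$ is $\sL$-Lipschitz, and its support is at distance at least $1/\sL$ from $\pi$.

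Let $\tilde M$ and $\tilde\Phi_t$ be the order parameter and the characteristic flow of the Lohe system formed by the early oscillators alone. In the full system, these oscillators feel an additional force of size at most $4m$. Lemma \ref{L-OneSided} gives $|M_N(t)-\tilde M(t)|\le4me^t$. So the two characteristic flows differ at time $t_*$ by at most
\[
4mt_*e^{t_*}\le8r^\beta\log(1/r)=o(1).
\]

The kinetic flow issued from $\tilde\rho$ sends the support of $\tilde\rho$ into $[-1/2,1/2]$ by a time $t_1=C\log\log N$. By \eqref{MN}, Gronwall's lemma and Chebyshev's inequality, the following holds outside an event of probability $\sL/N$. The map $\tilde\Phi_{t_1}$ sends all early oscillators into $[-1,1]$, and the initial empirical mean of $|U-1|$ over these oscillators is at most $4\omega$. In that case $|\tilde M-1|\le\de$ for all times.

On this good event, the velocity field and its $\theta$-derivative are within $\de$ of those of $-\sin\theta$. The arc $[-1,1]$ is therefore positively invariant. Hence the early oscillators contribute $o(m)$ to \eqref{Escape}. Moreover, the backward flow brings the complementary arc into $\{|\theta-\pi|\le2\de\}$ in bounded time, and then contracts it at rate at least $1-2\de$. So the set
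\[
\mathcal B=\{\theta:\tilde\Phi_{t_*}(\theta)\notin[-1,1]\}
\]
has length at most $Cr^{1-2\de}$.

\smallskip
\noindent$\bullet$ \textit{Step 3: the late oscillators.} Let $\tau_0=N^{-s'}$, where $1/2<s'<s(1-2\de)$. Rotating all early oscillators by $\tau\in[0,\tau_0]$ changes their joint law by at most $\sL\sqrt N\tau_0=o(1)$ in total variation. It replaces $\tilde\Phi_{t_*}(\theta)$ by $\tau+\tilde\Phi_{t_*}(\theta-\tau)$. Averaging over $\tau$, we obtain, uniformly in $\theta$,
\[
\bP\big(\tilde\Phi_{t_*}(\theta)\notin[-\tfrac65,\tfrac65]\big)\le o(1)+\frac1{\tau_0}\int_0^{\tau_0}\bP(\theta-\tau\in\mathcal B)\,d\tau\le o(1)+\frac{Cr^{1-2\de}}{\tau_0}=o(1).
\]
Since $6/5<\pi/2$, each late oscillator lies in $\{\cos\theta\le0\}$ at time $t_*$ with conditional probability $o(1)$. This proves \eqref{Escape}. \qed

\end{document}
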